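\documentclass[11pt]{amsart}

\usepackage{palatino, mathpazo}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FP}{\operatorname{FP}\!}

\begin{document}

\title[Counting solutions of mean field equations]
{Counting solutions of mean field equations on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
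Let $N_n(\tau)$ be the number of scaling families of solutions to
\begin{equation} \tag{MFE}
\triangle u + e^u = \rho\, \delta_0
\end{equation}
on the flat torus $E_\tau$ when $\rho = 8\pi n$. It is half the number of non-trivial zeros of the Lin--Wang pre-modular form $Z_n(\,\cdot\,; \tau)$. Chen and Lin recently proved that $N_n(\tau) \le n$ and asked whether this is optimal. We show that $\max_\tau N_n(\tau) = (\tfrac12 + o(1))\, n$. We also compute $\lim N_n(\tau)/n$ for every $\tau$. The limit vanishes unless the torus is rhombic.

For $8\pi(d - 1) < \rho < 8\pi d$ we prove that (MFE) has at most $d^2$ solutions on every torus. This bound is attained for $d = 2$.
\end{abstract}

\maketitle
\small
\tableofcontents
\normalsize
\setcounter{section}{-1}

\section{Introduction}

For $\tau \in \HH$ put $\Lambda = \Z + \Z\tau$, $E = E_\tau = \C/\Lambda$ and $E^\times = E \setminus \{0\}$. Write $\omega_1 = 1$, $\omega_2 = \tau$, $\omega_3 = 1 + \tau$ and $e_l = \wp(\tfrac12 \omega_l)$. This paper is about the number of solutions to
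\begin{equation} \label{mfe}
\triangle u + e^u = 8\pi\nu\, \delta_0 \quad \mbox{on $E$}, \qquad \nu > 0.
\end{equation}
By Liouville's formula, the solutions are the functions $u = \log 8 - 2\log(|w_1|^2 + |w_2|^2)$, where $w_1, w_2$ is a basis of solutions of a Lam\'e equation
\begin{equation} \label{lame}
w'' = (\nu(\nu + 1)\wp + B)\, w
\end{equation}
with Wronskian $1$ and monodromy in ${\rm SU}(2)$. We call $B$ \emph{unitary} if such a basis exists.

In the \emph{critical case} $\nu = n \in \N$, each unitary $B$ gives one scaling family of solutions \cite{CLW}. Let $N_n(\tau)$ be the number of these families. Lin and Wang \cite{LW2} constructed a pre-modular form $Z_n(\sigma; \tau)$ of weight $\tfrac12 n(n + 1)$ and proved that the families correspond to its pairs of zeros $\pm\sigma \notin E_\tau[2]$. Their theorem leaves open how many zeros there are.

It is known that $N_1 \le 1$ \cite{LW}, that $N_n = 0$ on rectangular tori \cite{ChL-rect}, and that $N_n$ is finite \cite{Er}. Solutions with a reflection symmetry were classified in \cite{EG}. The best general result is the recent theorem of Chen and Lin \cite{ChL}: \smallskip

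\emph{One has $N_n(\tau) \le n$ for all $\tau$, and equality occurs for $n = 2, 3$.} \smallskip

\noindent They pose the optimality of this bound for $n \ge 4$ as an open problem \cite[Remark 1.2]{ChL}. For large $n$ the optimal bound is half as large.

\begin{theorem}[$=$ Corollary \ref{c:max}] \label{t:A}
As $n \to \infty$,
$$
\max_{\tau \in \HH} N_n(\tau) = (\tfrac12 + o(1))\, n.
$$
Equivalently, the largest possible number of non-trivial zeros of $Z_n(\,\cdot\,; \tau)$ is $n + o(n)$.
\end{theorem}

We can also determine the growth rate on each torus. Let $K \subset \C$ be the \emph{Chebotarev continuum} of $e_1, e_2, e_3$, that is, the continuum of least capacity containing them. It consists of three arcs joining a point $b_*$ to the points $e_l$. One of the arcs reduces to a point exactly when the $e_l$ are collinear, and then $K$ is a segment. Let $m_l$ be the mass of the $l$-th arc for the equilibrium measure of $K$, so that $m_1 + m_2 + m_3 = 1$. Call $e_l$ an \emph{apex} if it is equidistant from the other two points, and put
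\begin{equation} \label{e:D}
D(\tau) := \tfrac12 \sum_{e_l \text{ apex}} m_l.
\end{equation}

\begin{theorem}[$=$ Theorem \ref{t:upper} + Theorem \ref{t:lower}] \label{t:B}
For every $\tau \in \HH$,
$$
\lim_{n \to \infty} N_n(\tau)/n = D(\tau).
$$
In particular $N_n(\tau) = o(n)$ unless $E_\tau$ is rhombic, and $N_n(e^{\pi i/3}) \sim n/2$.
\end{theorem}

In the \emph{non-critical case} $\nu \notin \N$, put $d = \lceil \nu \rceil$. The solution is unique if $d = 1$ \cite{LW, LW3}. There are at most $d$ solutions if $\nu = d - \tfrac12$ \cite{CLW}, and exactly $d$ if the torus is rectangular \cite{CZ}. For general $\nu$ and $\tau$, the best result recorded in \cite{CZ} is Eremenko's finiteness theorem \cite{Er}, which gives no bound.

\begin{theorem}[$=$ Theorem \ref{t:square} + Example \ref{ex:hex}] \label{t:C}
Let $d \in \N$ and $d - 1 < \nu < d$. Then \eqref{mfe} has at most $d^2$ solutions on every flat torus. On the hexagonal torus it has exactly four solutions for every $\nu \in (1, 2) \setminus \{\tfrac32\}$.
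\end{theorem}

The proof of Theorems \ref{t:A} and \ref{t:B} starts from the degree argument of \cite{ChL}. The branch points of the Lam\'e curve carry signs, and that argument shows that each negative one lowers the bound $n$ by one (\S \ref{s:floquet}). So the task is to find negative branch points. For large $n$ most branch points come in very close pairs, indexed by quadratic differentials with a cylinder of closed trajectories (\S \ref{s:quad}). The two members of a pair have opposite signs unless a certain phase is nearly a half-integer. We compute this phase in \S \ref{s:pairs} by deforming $\tau$ to a rectangular torus, using the symplectic identity of \cite{ChL-law}. This avoids any analysis at turning points. In \S \ref{s:count} we count the exceptional phases. The same quadratic differentials are known to describe the limiting distribution of Van Vleck roots \cite{MFR, STT}, but that distribution does not determine the signs.

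Theorem \ref{t:C} is proved in \S \ref{s:noncrit}. The functions $e^{-u/2}$ are mutually orthogonal for a regularized $L^2$ product with finitely many negative squares, and the sign of each square is a local intersection number. Finite part integrals are used in the critical case in \cite{ChL}. In positive definite settings, such orthogonality appears in the analytic Langlands correspondence \cite{EFK}, and the link with transversality goes back to Faltings \cite{Fa}. Indefinite forms were applied to Heun equations in a different way in \cite{EGT}.

Two questions remain open. The error term in Theorem \ref{t:A} is not made explicit, so we do not determine $\max_\tau N_n(\tau)$ for any particular $n \ge 4$. We also do not know the optimal bound in Theorem \ref{t:C} for $d \ge 3$; we expect it to be linear in $d$.

\section{The Floquet exponents on $Y_n$} \label{s:floquet}

Until \S \ref{s:noncrit} we take $\nu = n \in \N$. We begin with some facts from \cite{CLW} and \cite[\S\S 1, 3]{LW2}.

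Let $Y_n = \{C^2 = \ell_n(B)\}$ be the affine Lam\'e curve, where $\deg \ell_n = 2n + 1$. A point $a \in Y_n$ over $B$ gives a meromorphic solution $w_a$ of \eqref{lame} with
$$
w_a(z + 1) = e^{ik_1} w_a(z), \qquad w_a(z + \tau) = e^{ik_2} w_a(z).
$$
The vector $k = (k_1, k_2)$ is defined modulo $2\pi\Z^2$. It is holomorphic in $(a, \tau)$ away from multiple roots of $\ell_n$, and $k \sim \sqrt{-B}\,(1, \tau)$ at infinity. The hyperelliptic involution sends $w_a(z)$ to a multiple of $w_a(-z)$, and $k$ to $-k$.

One has $k \in \pi\Z^2$ if and only if $\ell_n(B) = 0$. The pair of signs $(e^{ik_1}, e^{ik_2})$ is then called the \emph{type} of the root. Up to a constant, $\ell_n$ is a product of four monic polynomials, one for each type, with coefficients holomorphic in $\tau$. Roots of different types never coincide. Finally, $B$ is unitary if and only if $\ell_n(B) \ne 0$ and $k$ is real.

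Let $T(B) = 2\cos k_1$ be the trace of the monodromy along the period $1$. We need two more known results.

\begin{theorem}[Ince \cite{In}] \label{t:ince}
Let $\tau \in i\R_{>0}$. The roots of $\ell_n$ are real and simple, and they are simple zeros of $T^2 - 4$. Their negatives are the bottom of the spectrum and the ends of the first $n$ gaps of $-d^2/dx^2 + n(n + 1)\wp(x + \tau/2)$. The other gaps are closed.
\end{theorem}

The same statement in the vertical direction shows that these $n$ gaps correspond to the bounded bands of the vertical operator. Thus along the $j$-th gap $k_1 - j\pi$ is imaginary, while $k_2$ is real and changes by $\pm\pi$.

\begin{theorem}[Chen--Lin \cite{ChL-law}] \label{t:law}
Where $\ell_n \ne 0$, one has $d\tau \wedge dB = 2\, dk_1 \wedge dk_2$.
\end{theorem}

In the notation of \cite{ChL-law}, $k = (-2\pi s, 2\pi r)$ and the identity reads $d\tau \wedge dB = 8\pi^2 dr \wedge ds$.

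At a simple root of $\ell_n$ where $dk_2 \ne 0$ on $Y_n$, put $\mu = dk_1/dk_2$. In the coordinates $(k_2, \tau)$, Theorem \ref{t:law} says that $2\p_\tau k_1 = \p_{k_2} B$. Now $k_2$ is constant along the root as $\tau$ varies. Differentiating in $k_2$ therefore gives
\begin{equation} \label{e:mu}
\frac{d\mu}{d\tau} = \frac12\, \frac{\p^2 B}{\p k_2^2}.
\end{equation}

Consider the map $h = (\im k_2, \im k_1): Y_n \to \R^2$. In a local holomorphic coordinate its Jacobian is $\im(\overline{k_1'}\, k_2')$.

\begin{definition}
A root of $\ell_n$ is \emph{negative} if it is simple and the Jacobian of $h$ is negative at the corresponding branch point; equivalently, $\im \mu > 0$. The number of negative roots is denoted by $M_n(\tau)$.
\end{definition}

This notion is unchanged by rescaling $\Lambda$ or changing its oriented basis. For a function $F$ on $E^\times$, let $\FP\int F$ be the constant term in the expansion of $\int_{E \setminus \{|z| < \epsilon\}} F\, dA$ in powers of $\epsilon$. The next proposition is what the argument of Chen and Lin \cite{ChL} gives. We include a proof for completeness.

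\begin{proposition} \label{p:degree}
$N_n(\tau) + M_n(\tau) \le n$.
\end{proposition}

\begin{proof}
We first show that the Jacobian of $h$ is negative over a unitary $B$. Put $w = w_a$, $\tilde w(z) = w(-z)$, $\Phi = w\tilde w$ and $W = w'\tilde w - w\tilde w' \ne 0$. The elliptic function $\varphi = \p_B(w'/w)$ satisfies $\varphi' + 2\varphi\, w'/w = 1$, that is, $(\Phi\varphi)' + W\varphi = \Phi$. Hence $iW\p_B k_l = \oint_{\omega_l} \Phi\, dz$, and the bilinear relation gives
$$
|W|^2 \im(\overline{\p_B k_1}\, \p_B k_2) = \FP\int |\Phi|^2.
$$
Near $0$ we have $w = z^{-n}F(z^2) + z^{n + 1}G(z^2)$ with $F, G$ holomorphic. So $w^2$ has no residue. Its multipliers form a non-trivial unitary character of $\Lambda$, so it has a primitive with the same multipliers. Stokes' theorem gives $\FP\int |w|^4 = 0$, and likewise for $\tilde w$. Also $|w|^2 - |\tilde w|^2 = O(|z|)$. Therefore
$$
0 < \int_E (|w|^2 - |\tilde w|^2)^2\, dA = -2\, \FP\int |\Phi|^2,
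$$
as claimed.

Non-degenerate zeros of $h$ persist when $\tau$ varies, so it suffices to prove the inequality for a dense set of $\tau$. By Theorem \ref{t:ince} and analyticity, we may assume that the roots of $\ell_n$ are simple and are simple zeros of $T^2 - 4 = -4\sin^2 k_1$. Then $dk_1 \ne 0$ at each branch point.

The behavior of $k$ at infinity shows that $h$ is proper of degree $1$. Its zero set is compact, real analytic and countable, hence finite. An isolated zero of a planar map with non-zero differential has index $0$ or $\pm 1$. Summing the indices gives $1 \le (2n + 1 - 2M_n) - 2N_n$.
\end{proof}

\section{Geometry of $Q_b = (b - \wp)\, dz^2$} \label{s:quad}

With $B = -n(n + 1)b$, equation \eqref{lame} becomes $w'' + n(n + 1)(b - \wp)w = 0$. For large $n$ it is governed by the quadratic differential $Q_b = (b - \wp)\, dz^2$. These are exactly the quadratic differentials that are holomorphic on $E^\times$ and have leading term $-dz^2/z^2$ at $0$. \emph{Trajectories} are curves on which $Q_b > 0$, and lengths are measured by $|Q_b|^{1/2}$. The trajectories near $0$ are closed, of length $2\pi$.

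The \emph{class} of a non-separating simple closed curve in $E^\times$ is its period $\pm\omega \in \Lambda$, which determines it up to isotopy. We use the following case of the Jenkins--Strebel theory. See \cite[Theorem 0.1]{Ku}, applied to the quotient sphere $E/\pm$, and \cite[\S\S 21, 23]{St}.

\begin{theorem} \label{t:JS}
Fix $\tau$, a primitive period $\omega$ and $t > 0$. There is exactly one $b$ for which one of the following holds.
\begin{itemize}
\item[(i)] The non-critical trajectories of $Q_b$ are closed, and fill a punctured disc about $0$ and a cylinder of class $\omega$ and circumference $\pi t$.
\item[(ii)] They are closed and fill only a punctured disc about $0$, and every curve of class $\omega$ has length at least $\pi t$.
\end{itemize}
\end{theorem}

The only differential whose non-critical trajectories fill a punctured disc is $Q_{b_*}$, and its critical graph is $\wp^{-1}(K)$. This is the classical description of the Chebotarev continuum \cite[Chapter 1]{Ku}. The $l$-th arc of $K$ lifts to an edge of length $\pi m_l$ through $\tfrac12\omega_l$.

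Suppose that $m_l > 0$. The other edges form a simple closed curve of length $\pi(1 - m_l)$. It is symmetric and passes through the other two half periods, so its class is $\equiv \omega_l \pmod{2\Lambda}$. After rescaling and changing the basis, we may assume that $l = 1$ and that this class is $1$. We then call $\tau$ \emph{normalized} for the given arc.

Let $\Omega_t$ be the set of $\tau \in \HH$ for which some $Q_b$ has a closed trajectory of class $1$ and length $\pi t$. The complement of this trajectory in $E^\times$ is a pair of pants, which carries no recurrent trajectory. So (i) holds, and $b = b(t, \tau)$ is unique. Theorem \ref{t:JS} also gives
\begin{equation} \label{e:leg}
\tau \mbox{ normalized and } t > 1 - m_1 \quad \Longrightarrow \quad \tau \in \Omega_t.
\end{equation}

The involution $z \mapsto -z$ exchanges the two ends of the cylinder. Hence the middle trajectory, which we call the \emph{core}, passes through $\tfrac12\omega_2$ and $\tfrac12\omega_3$. It doubly covers a simple arc from $e_2$ to $e_3$ in the plane of $x = \wp(z)$. This arc defines a cycle $\gamma$ on the curve
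$$
\hat E: \ y^2 = (b - x)(x - e_1)(x - e_2)(x - e_3).
$$
On $\hat E$ we have $\sqrt{Q_b} = (b - x)\, dx/2y =: \vartheta$. Put $\alpha(b, \tau) = \frac1\pi \oint_\gamma \vartheta$, with the sign chosen so that $\alpha(b(t, \tau), \tau) = t$.

\begin{lemma} \label{l:omega}
Let $0 < t \le 1$.
\begin{itemize}
\item[(1)] If $t < 1$ then $\hat E$ is smooth, while $b(1, \tau) = e_1$.
\item[(2)] The condition $\tau \in \Omega_t$ is open in $(t, \tau)$. The function $b(t, \tau)$ extends holomorphically to nearby complex $t$, and $\p_t b \ne 0$.
\item[(3)] $\Omega_t$ is connected and contains all $\tau$ with $\im\tau$ large. There $b$ is holomorphic in $q = e^{\pi i\tau}$, with value $\pi^2(t^2 - \tfrac13)$ at $q = 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The critical graph is a spine of a pair of pants with boundary lengths $2\pi, \pi t, \pi t$. We have $b \in \{e_1, e_2, e_3\}$ if and only if $Q_b$ has a double zero, that is, the spine is a figure eight. This happens if and only if one boundary length is the sum of the others, which means $t = 1$. Since the core contains no zero, $b \ne e_2, e_3$.

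(2) The derivative $\p_b\alpha = \frac1{4\pi}\oint_\gamma dx/y$ does not vanish. Indeed, the integral is a primitive period of $\hat E$ if $t < 1$, and is given by a non-zero residue if $t = 1$. So $\alpha$ can be inverted locally in $b$. A closed trajectory persists under any small perturbation that keeps its period real. Hence for real $t$ the local inverse is $b(t, \tau)$.

(3) For $z$ near the real axis, $\wp(z + \tau/2)$ is holomorphic in $q$ and equals $-\pi^2/3$ at $q = 0$. For $q = 0$ and $b = \pi^2(t^2 - \tfrac13)$, the circle $\R/\Z$ is a trajectory of length $\pi t$, and the argument of (2) applies.

Given any $\tau \in \Omega_t$, cut along the core and insert a flat cylinder of height $H \in [0, \infty)$. This gives a path in $\Omega_t$ starting at $\tau$. Comparing moduli of annuli shows that $\im\tau \ge H/\pi t$ along it. So $\Omega_t$ is connected.
\end{proof}

For $t < 1$, complete $\gamma$ to a symplectic basis $\gamma, \gamma'$ of $H_1(\hat E, \Z)$, and let $\hat\tau \in \HH$ be the period ratio. The \emph{slope}
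$$
c(t, \tau) := \re\hat\tau \in \R/\Z
$$
does not depend on $\gamma'$ and is real analytic.

\begin{lemma} \label{l:slope}
Let $0 < t < 1$, and let $\Gamma$ be a path in $\Omega_t$ from the imaginary axis to $\tau$. Then
$$
\frac1{2\pi^2} \re \int_\Gamma \p_t^2 b\, d\tau \equiv c(t, \tau) \pmod 1.
$$
\end{lemma}

\begin{proof}
Put $\beta = \frac1\pi \oint_{\gamma'} \vartheta$, and let a dot denote $d/d\tau$. The form $\p_b\vartheta = dx/4y$ is holomorphic. The form $\p_\tau\vartheta = \vartheta \sum_l \dot e_l/2(x - e_l)$ is of the second kind, with poles only at the $e_l$. Using the local coordinates $\sqrt{x - e_l}$, the bilinear relation gives
$$
\pi^2(\p_b\alpha\, \p_\tau\beta - \p_\tau\alpha\, \p_b\beta) = 2\pi i \sum_l \frac{\dot e_l}{4\prod_{r \ne l}(e_l - e_r)} = \frac12.
$$
The last step uses the classical formula $\pi i\, \dot e_l = e_l^2 - \eta_1 e_l - g_2/6$. In the coordinates $(t, \tau)$ we thus have $\p_\tau\beta = \p_t b/2\pi^2$ and $\p_t\beta = \hat\tau$. Hence $\p_\tau\hat\tau = \p_t^2 b/2\pi^2$.

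On the imaginary axis, uniqueness shows that $b$ is real and that the core lies over the segment $[e_2, e_3]$. The four branch points of $\hat E$ are then real, and $\gamma$ encircles two adjacent ones. So $c = 0$ there.
\end{proof}

\begin{proposition} \label{p:tri}
Let $\tau$ be normalized. On the interval $1 - m_1 < t < 1$, one of the following holds.
\begin{itemize}
\item[(a)] $c(\,\cdot\,, \tau)$ is not constant.
\item[(b)] $c(\,\cdot\,, \tau) \equiv \tfrac12$, and $e_1$ is an apex.
\item[(c)] $\re\tau \in \Z$, the function $b(\,\cdot\,, \tau)$ is real, and $\p_t^2 b \not\equiv 0$.
\end{itemize}
\end{proposition}

\begin{proof}
We expand at $t = 1$. Put $\epsilon = b - e_1$, $A_l = e_1 - e_l$ for $l = 2, 3$, and $S = 1/A_2 + 1/A_3$. Move $\gamma$ to a small loop around $e_1$ and $b$. For a suitable root $R = \sqrt{A_2A_3}$ we get $\p_b\alpha = (1 - S\epsilon/4 + O(\epsilon^2))/2R$. Hence
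\begin{equation} \label{e:t-eps}
t - 1 = \frac{\epsilon}{2R}\Big(1 - \frac{S\epsilon}{8} + O(\epsilon^2)\Big).
\end{equation}
The cross ratio of the branch points is $\chi = \epsilon(A_3 - A_2)/A_3(A_2 + \epsilon)$. Inverting the modular lambda function gives
$$
\pm e^{\pi i\hat\tau} = \frac{\chi}{16}\Big(1 + \frac\chi2 + O(\chi^2)\Big) = \frac{(A_3 - A_2)\epsilon}{16R^2}\Big(1 - \frac{S\epsilon}{2} + O(\epsilon^2)\Big).
$$
With $\kappa = A_2/R \ne \pm 1$, it follows that
$$
\pm\frac{e^{\pi i\hat\tau}}{t - 1} = \frac{\kappa^{-1} - \kappa}{8}\Big(1 - \tfrac34(\kappa + \kappa^{-1})(t - 1) + O((t - 1)^2)\Big).
$$

If $c$ is constant, so is the argument of the left side. Then $\kappa + \kappa^{-1}$ is real, so $|\kappa| = 1$ or $\kappa \in \R$. If $|\kappa| = 1$, then $|A_2| = |A_3|$ and $\kappa^{-1} - \kappa$ is imaginary. This is (b).

If $\kappa \in \R$, then $A_2/A_3 > 0$. The $e_l$ are collinear, the lattice is rectangular, and $\wp^{-1}(K)$ consists of two circles parallel to its sides. So the period $1$ is a side, and $\re\tau \in \Z$. By uniqueness $b$ is real. Since $S \ne 0$, \eqref{e:t-eps} shows that $b$ is not affine in $t$.
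\end{proof}

\section{Close pairs of roots of $\ell_n$} \label{s:pairs}

In this section we attach two roots of $\ell_n$ to a cylinder of circumference $\pi j/n$ and compare their signs.

Fix $t_0 \in (0, 1)$. Let $\Sigma \subset \Omega_{t_0}$ be a path connected union of a compact set and a half strip $\{|\re\tau| \le 1,\ \im\tau \ge H_0\}$. By Lemma \ref{l:omega}, there is a closed interval $J \subset (0, 1)$ around $t_0$ such that $\Sigma \subset \Omega_t$ for all $t \in J$. We may also assume that $b(t, \tau)$ is holomorphic and injective in $t$ on a fixed complex neighborhood of $J$.

Below, $n$ is large and $j$ is an integer with $j/n \in J$. All estimates are uniform in $j$ and in $\tau \in \Sigma$; note that $\Sigma$ becomes compact when the point $q = 0$ is added.

\begin{lemma} \label{l:wkb}
There are holomorphic functions $b_n(t, \tau) = b(t, \tau) + O(1/n)$, holomorphic also at $q = 0$, such that in the coordinate $\xi$ defined by $B = -n(n + 1)\, b_n(\xi/n, \tau)$,
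$$
T = 2\cos\pi\xi + O(n^{-6}) \qquad \mbox{for } |\xi - j| \le 1.
$$
\end{lemma}

\begin{proof}
Put $\lambda^2 = n(n + 1)$ and $V = b - \wp$. The functions $P^{-1/2}\exp(\pm i\int P\, dz)$ solve
$$
w'' + \big(P^2 - P^{1/2}(P^{-1/2})''\big)\, w = 0.
$$
Determine $P = \lambda\sqrt V + \lambda^{-1}P_1 + \lambda^{-3}P_2 + \lambda^{-5}P_3$ recursively, so that the coefficient of $w$ is $\lambda^2V + O(\lambda^{-6})$. Each $P_r/\sqrt V$ is a universal real polynomial in $1/V$ and the derivatives of $V$.

Along the core we have $\sqrt V\, dz > 0$, and the core has turning number zero. So $P$ and $P^{1/2}$ are single valued near it. Put $\alpha_n = \frac1{\pi n}\oint P\, dz = \alpha + O(1/n)$, and let $b_n$ be the inverse of $\alpha_n$ in $b$.

If $|\xi - j| \le 1$, then $b_n(\xi/n, \tau) = b(j/n, \tau) + O(1/n)$. Hence $\im\int P\, dz$ is bounded along the core of $Q_{b(j/n, \tau)}$. Apply variation of constants along this core. In the basis of approximate solutions, the monodromy is ${\rm diag}(e^{\pi i\xi}, e^{-\pi i\xi}) + O(n^{-6})$.
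\end{proof}

\begin{proposition} \label{p:pair}
The disc $\Delta_j = \{|\xi - j| < \tfrac12\}$ contains exactly two roots $\xi^\pm$ of $\ell_n$. They are simple, of types $((-1)^j, \pm 1)$. Let $\mu^\pm$ be the values of $\mu$ at these roots.
\begin{itemize}
\item[(1)] $\mu^\pm \ne 0, \infty$, and $\mu^- = -\mu^+(1 + O(n^{-2}))$.
\item[(2)] With a sign that does not depend on $\tau \in \Sigma$,
$$
\frac{d}{d\tau}\log\mu^+ = \pm\frac{i(n + 1)}{2\pi}\, \p_t b_n(j/n, \tau) + O(1/n).
$$
\item[(3)] The two roots are joined in $\Delta_j$ by an arc on which $k_2$ is real.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l:wkb} and Rouch\'e's theorem, $T^2 - 4$ has exactly two zeros in $\overline{\Delta_j}$, both of the form $j + O(n^{-3})$. Every root of $\ell_n$ is a zero of $T^2 - 4$. So the number of roots of each type in $\Delta_j$, counted with multiplicity, does not depend on $\tau \in \Sigma$.

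To find these numbers, fix $n$ and let $\tau \to i\infty$ along the imaginary axis. At $q = 0$ the potential is constant and $-B = \pi^2\xi^2 - \lambda^2\pi^2/3$. So the $j$-th gap shrinks to $\xi = j$, and the other roots of $\ell_n$ stay outside $\Delta_j$. By Theorem \ref{t:ince} and the remark after it, $\Delta_j$ contains one root of each of the two stated types and no others. Having different types, they remain distinct for all $\tau \in \Sigma$.

Write $\xi^\pm = \xi^0 \pm g$. Then $g \ne 0$ and $g = O(n^{-3})$. Near the cusp, $g$ is a bounded holomorphic function of $q$ which vanishes at $q = 0$. The Schwarz lemma gives
\begin{equation} \label{e:g}
g \im\tau = O(n^{-3}).
\end{equation}
The part of $Y_n$ over $\Delta_j$ is an annulus. We parametrize it by
$$
\xi = \xi^0 + g\cos\phi, \qquad \phi \in \C/2\pi\Z.
$$

\emph{The exponent $k_1$.} Write $4 - T^2 = 4\pi^2(\xi - \xi^+)(\xi - \xi^-)F(\xi)$. On $\p\Delta_j$, and hence in $\Delta_j$, we have
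$$
F = \frac{\sin^2\pi(\xi - j)}{\pi^2(\xi - j)^2} + O(n^{-3}).
$$
After replacing $\phi$ by $-\phi$ if necessary, $\sin(k_1 - j\pi) = i\pi g\sqrt F\sin\phi$, where $\sqrt F$ is close to $1$ at $\xi = j$. Thus
\begin{equation} \label{e:k1}
dk_1/d\phi = \pm i\pi g\,(1 + O(n^{-3})) \qquad \mbox{at } \xi^\pm.
\end{equation}

\emph{The exponent $k_2$.} Define $L$ by $|g|e^L = \tfrac14$. Since $e^{ik_2}$ is single valued, on $|\im\phi| \le L$ we can write
$$
k_2 = m\phi + \sum\nolimits_{r \in \Z} c_r e^{ir\phi}, \qquad m \in \Z.
$$
On the segment from $\tfrac12$ to $\tfrac12 + \tau$, the coefficient in \eqref{lame} is $O(n^2)$. Gronwall's inequality gives $\im k_2 = O(n\im\tau)$. Taking Fourier coefficients of $\im k_2$ on the two circles $\im\phi = \pm L$, we get $c_r = O(n e^{-|r|L}\im\tau)$ for $r \ne 0$. By \eqref{e:g},
\begin{equation} \label{e:k2}
dk_2/d\phi = m + O(n^{-2}) \qquad \mbox{for } |\im\phi| \le 1.
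\end{equation}
The integer $m$ is continuous in $\tau$. On a rectangular torus $k_2$ changes by $\pm\pi$ along the gap, so $m = \pm 1$.

Now (1) and (3) follow from \eqref{e:k1} and \eqref{e:k2}. At $\phi = 0$ we have $\p_\phi B = 0$, so
$$
\p^2B/\p k_2^2 = -g\,\p_\xi B\,(1 + O(n^{-2})), \qquad \mu^+ = i\pi mg\,(1 + O(n^{-2})).
$$
Since $\p_\xi B = -(n + 1)\,\p_t b_n$, (2) follows from \eqref{e:mu}.
\end{proof}

\begin{corollary} \label{c:phase}
Let $\Gamma \subset \Sigma$ be a path of bounded length from the imaginary axis to $\tau$. Put
$$
\theta_j = \frac{n + 1}{2\pi^2} \re\int_\Gamma \p_t b_n(j/n, \,\cdot\,)\, d\tau.
$$
There is a constant $C_0$ such that $\Delta_j$ contains a negative root unless
\begin{equation} \label{e:bad}
{\rm dist}(\theta_j, \tfrac12 + \Z) \le C_0/n.
\end{equation}
\end{corollary}

\begin{proof}
On the imaginary axis $\mu^+$ is imaginary, by the remark after Theorem \ref{t:ince}. Integrating (2) gives $\arg\mu^+ \equiv \pi/2 \pm \pi\theta_j + O(1/n) \pmod\pi$. If \eqref{e:bad} fails for a large $C_0$, then (1) shows that $\im\mu^+$ and $\im\mu^-$ have opposite signs.
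\end{proof}

\section{The growth of $N_n(\tau)$} \label{s:count}

We call an index $j$ \emph{exceptional} if \eqref{e:bad} holds. The upper bounds come from counting these indices.

\begin{theorem} \label{t:upper}
Let $n \to \infty$ along any sequence.
\begin{itemize}
\item[(1)] If $\tau_n \to \tau \in \HH$, then $\limsup N_n(\tau_n)/n \le D(\tau)$.
\item[(2)] If $\im\tau_n \to \infty$, then $\limsup N_n(\tau_n)/n \le \tfrac12$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Choose an arc of $K$ of positive mass. Normalize $\tau$ for it, and apply the same modular transformation to $\tau_n$. By \eqref{e:leg} and Lemma \ref{l:omega}, \S \ref{s:pairs} applies to each $t_0 \in (1 - m_1, 1)$, with a set $\Sigma$ containing a neighborhood of $\tau$ and a smooth path from the imaginary axis to $\tau$. Up to a set of arbitrarily small measure, we can cover $(1 - m_1, 1)$ by finitely many disjoint closed intervals $J$ as in \S \ref{s:pairs}. We count the exceptional $j \in nJ$ for $\tau_n$ in each case of Proposition \ref{p:tri}.

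In cases (a) and (b), let $\Gamma$ be the fixed path to $\tau$ followed by the segment to $\tau_n$. By Lemma \ref{l:slope} and Cauchy's estimates, for each fixed $r \ge 1$,
$$
\theta_{j + r} - \theta_j \equiv r\, c(j/n, \tau) + o(1) \pmod 1
$$
uniformly in $j$. In case (b), two consecutive indices cannot both be exceptional. So there are at most $\tfrac12 n|J| + 1$ exceptional indices.

In case (a), the analytic function $r\,c(\,\cdot\,, \tau)$ vanishes in $\R/\Z$ at only finitely many points of $J$. So $j$ and $j + r$ are both exceptional for only $o(n)$ values of $j$. Using this for $r = 1, \ldots, r_0$ bounds the number of exceptional indices by $n/r_0 + o(n)$. As $r_0$ is arbitrary, their number is $o(n)$.

In case (c) we may assume that $s_n := \re\tau_n \to 0$ and that $\p_t^2 b \ne 0$ on $J$. Let $\Gamma$ be the horizontal segment from $i\im\tau_n$ to $\tau_n$. Then
\begin{equation} \label{e:horizontal}
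\theta_j = (n + 1)\, s_n\, G_n(j/n), \qquad G_n \to \p_t b/2\pi^2 \ \mbox{ in } C^1(J).
\end{equation}
If an exceptional index exists, then $n|s_n|$ is bounded below by a positive constant. The sequence $\theta_j$ is monotone, with steps comparable to $|s_n|$. It therefore comes close to $O(n|s_n|)$ half-integers, and each of these accounts for $O(1)$ exceptional indices. Again there are $o(n)$ in all.

Every other index gives a negative root by Corollary \ref{c:phase}. These roots are distinct for large $n$. Indeed, for one interval $J$ the discs $\Delta_j$ are disjoint, and in the $b$-plane they approach the compact set $b(J, \tau)$. Different intervals or different arcs give disjoint compact sets of differentials on $E_\tau$, because $Q_b$ determines the class and the circumference of its cylinder. Since case (b) occurs only at an apex,
$$
\liminf M_n(\tau_n)/n \ge m_1 + m_2 + m_3 - D(\tau) = 1 - D(\tau).
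$$
Proposition \ref{p:degree} now gives (1).

(2) We may assume that $s_n = \re\tau_n \to s \in [-\tfrac12, \tfrac12]$. Now \S \ref{s:pairs} applies to every $t_0 \in (0, 1)$, with $\Sigma$ a half strip. Take $\Gamma$ horizontal. By Lemma \ref{l:omega} (3), \eqref{e:horizontal} holds with $G_n(t) \to t$. If $s = 0$, there are $o(n)$ exceptional indices as in case (c). If $s \ne 0$, then $\theta_{j + 1} - \theta_j \to s \notin \Z$, so no two consecutive indices are exceptional. In both cases $\liminf M_n(\tau_n)/n \ge \tfrac12$.
\end{proof}

For the lower bound we produce solutions with a reflection symmetry. These are the solutions studied by geometric methods in \cite{EG}.

\begin{theorem} \label{t:lower}
$\liminf N_n(\tau)/n \ge D(\tau)$ for every $\tau \in \HH$.
\end{theorem}

\begin{proof}
Let $e_1$ be an apex with $m_1 > 0$, and let $\tau$ be normalized for its arc. The reflection that fixes $e_1$ and exchanges $e_2, e_3$ preserves $K$. It lifts to an anti-holomorphic automorphism of $E$ fixing $0$ and the class $\pm 1$, so the lift is $z \mapsto \pm\bar z$. Since it exchanges $\tfrac12\omega_2$ and $\tfrac12\omega_3$, we may take $\re\tau = \tfrac12$. By uniqueness $b(t, \tau)$ is real for real $t$, and by its construction so is $b_n(t, \tau)$. Thus each disc $\Delta_j$ is symmetric under $B \mapsto \bar B$.

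Let $j$ be odd. As $\bar\tau = 1 - \tau$, the map $w(z) \mapsto \overline{w(\bar z)}$ exchanges the types $(-1, 1)$ and $(-1, -1)$. So the two roots in $\Delta_j$ are complex conjugate and not real. The arc in Proposition \ref{p:pair} (3) must then contain a real $B$, and $\ell_n(B) \ne 0$.

At this $B$, the trace of the monodromy along $\tau$ lies in $[-2, 2]$. The trace along $\bar\tau$ is its complex conjugate, so it lies there too. Since $\tau$ and $\bar\tau$ generate $\Lambda$, $k$ is real and $B$ is unitary.

Each interval $J$ thus gives $\tfrac12 n|J| + O(1)$ unitary values. As in the previous proof, the values coming from different intervals and arcs are distinct. Summing over the apexes proves the theorem.
\end{proof}

\begin{corollary} \label{c:max}
$\max_\tau N_n(\tau) = (\tfrac12 + o(1))\, n$.
\end{corollary}

\begin{proof}
Choose maximizers $\tau_n$ in the standard fundamental domain. Every subsequence has a further subsequence which converges in $\HH$ or tends to $i\infty$. Since $D \le \tfrac12$, Theorem \ref{t:upper} gives the upper bound. For $\tau = e^{\pi i/3}$ all three $e_l$ are apexes, so $D(\tau) = \tfrac12$, and Theorem \ref{t:lower} gives the lower bound.
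\end{proof}

\section{An explicit bound for $\nu \notin \N$} \label{s:noncrit}

\begin{theorem} \label{t:square}
If $d - 1 < \nu < d$, then \eqref{mfe} has at most $d^2$ solutions.
\end{theorem}

The local monodromy of \eqref{lame} at $0$ is the commutator of the two generators, and its eigenvalues are $e^{\pm 2\pi i\nu} \ne 1$. So the monodromy is irreducible, and an invariant Hermitian form is unique up to scale. Each unitary $B$ therefore gives exactly one solution. We write $\psi_B = |w_1|^2 + |w_2|^2$ for the corresponding function on $E^\times$.

For $\nu_0 = d - \tfrac12$ we recall the Brioschi--Halphen--Crawford theorem (see \cite{CLW}): \smallskip

\emph{In a Frobenius basis the local monodromy is $-\big(\begin{smallmatrix} 1 & P(B) \\ 0 & 1 \end{smallmatrix}\big)$, where $P$ is a polynomial of degree $d$. On a rectangular torus the roots of $P$ are simple.} \smallskip

A unitary $B$ must be a root of $P$, which settles this case. From now on $2\nu \notin \Z$.

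The local monodromy now has distinct eigenvalues. For a unitary $B$, after a change of basis in ${\rm SU}(2)$ we have
\begin{equation} \label{e:frob}
w_1 = z^{-\nu}F_B(z^2), \qquad w_2 = z^{\nu + 1}G_B(z^2).
\end{equation}
The $r$-th Taylor coefficient of $F_B/F_B(0)$ is a polynomial in $B$ of degree $r$. The Frobenius recursion obtains it from the earlier ones after a division by $2r(2r - 2\nu - 1)$. Put
$$
I(B) := \FP\int \psi_B^2.
$$

\begin{lemma} \label{l:index}
Let $m = \lfloor \nu + \tfrac12 \rfloor$. At most $\tfrac12 m(m + 1)$ unitary values $B$ satisfy $I(B) \le 0$.
\end{lemma}

\begin{proof}
The function $\psi_B$ satisfies \eqref{lame} with respect to $\p_z$. Hence
$$
(B - B')\,\psi_B\psi_{B'} = \p_z(\psi_{B'}\,\p_z\psi_B - \psi_B\,\p_z\psi_{B'}).
$$
Integrate over $|z| > \epsilon$. By \eqref{e:frob}, up to $O(\epsilon^2)$ the boundary term is a combination of the integrals $\oint |z|^{-4\nu}z^{2r - 1}\bar z^{2s}\, d\bar z$. Each of these is zero or a multiple of $\epsilon^{4s + 2 - 4\nu}$, and this exponent is not zero. Thus $\FP\int \psi_B\psi_{B'} = 0$ for distinct unitary $B, B'$.

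Suppose that the lemma fails. Then there are constants $c_B$, not all zero and supported on finitely many $B$ with $I(B) \le 0$, such that
$$
\sum c_B |F_B(0)|^2 B^r\bar B^s = 0 \qquad (r, s \ge 0,\ r + s < m).
$$
The function $\Psi = \sum c_B\psi_B$ is not zero, since the $\psi_B$ are eigenfunctions with distinct eigenvalues. By the choice of the $c_B$ we have $\Psi = O(|z|^{2m - 2\nu})$, where $2m - 2\nu > -1$. So $\Psi \in L^2(E)$, and
$$
0 < \int_E |\Psi|^2\, dA = \sum |c_B|^2 I(B) \le 0.
$$
This is a contradiction.
\end{proof}

To bound the remaining values we interpret the sign of $I(B)$. Let ${\bf x}(B) = (x_1, x_2, x_3)$ consist of the traces of the two generators and of their product. It lies on the smooth surface
\begin{equation} \label{e:cubic}
\mathcal M_\nu: \quad x_1^2 + x_2^2 + x_3^2 - x_1x_2x_3 = 4\cos^2\pi\nu.
\end{equation}
The unitary representations form the compact component $S_\nu = \mathcal M_\nu \cap [-2, 2]^3$ of the real locus \cite{Go}.

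The tangent space of $\mathcal M_\nu$ is the image of $H^1_c(E^\times, \mathfrak{sl}_2)$ in $H^1(E^\times, \mathfrak{sl}_2)$, with coefficients in the adjoint local system. It carries the Goldman symplectic form $\varpi(\theta, \theta') = -\int \tr(\theta \wedge \theta')$, computed with compactly supported representatives \cite{GHJW}. The tangent space of $S_\nu$ is the real form given by $\mathfrak{su}_2$, and $\varpi$ is real on it. We orient $S_\nu$ by $-\varpi$.

Near a point of $S_\nu$, choose holomorphic coordinates on $\mathcal M_\nu$ which restrict to oriented real coordinates on $S_\nu$. The unitary values are the zeros of the map $B \mapsto \im{\bf x}(B) \in \R^2$ in these coordinates. The index of such a zero is the local intersection number of the curve ${\bf x}$ with $S_\nu$.

\begin{lemma} \label{l:sign}
There are finitely many unitary $B$. Each has index $0$ or $\pm 1$, and the index equals the sign of $I(B)$ when $I(B) \ne 0$.
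\end{lemma}

\begin{proof}
By variation of constants, ${\bf x}'(B)$ is represented up to sign by
$$
\theta = \mathsf N\, dz, \qquad \mathsf N = \begin{pmatrix} -w_1w_2 & -w_2^2 \\ w_1^2 & w_1w_2 \end{pmatrix}, \qquad \tr\mathsf N\mathsf N^* = \psi_B^2.
$$
Termwise integration, using \eqref{e:frob}, gives a primitive $\Theta$ of $\theta$ near $0$ which is a section of the adjoint bundle. For a cut-off function $\chi$, the form $\theta - d(\chi\Theta)$ has compact support. Write $[\theta] = v_1 + iv_2$ with $v_1, v_2$ real. Stokes' theorem gives, for small $\epsilon$,
$$
\varpi(v_1, v_2) = \tfrac i2\, \varpi([\theta], \overline{[\theta]}) = \int_{|z| > \epsilon} \psi_B^2\, dA \pm \tfrac i2 \oint_{|z| = \epsilon} \tr(\Theta\, d\Theta^*).
$$
The last term contains only non-zero powers of $\epsilon$, so $\varpi(v_1, v_2) = I(B)$. The differential of $\im{\bf x}$ sends $1, i$ to $v_2, v_1$. With our orientation, its determinant has the sign of $I(B)$.

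Next we show that $[\theta] \ne 0$. Suppose that $\theta = d\Theta_1$ on $E^\times$. Near $0$ the section $\Theta_1 - \Theta$ is flat, hence constant and diagonal. So $v = \tr(\Theta_1\mathsf N)$ is holomorphic on $E^\times$ and is $O(|z|)$ at $0$, which forces $v = 0$. Since $\tr\mathsf N^2 = \tr\mathsf N\mathsf N' = 0$, differentiating gives $\tr(\Theta_1\mathsf N') = \tr(\Theta_1\mathsf N'') = 0$. But $\mathsf N, \mathsf N', \mathsf N''$ span $\mathfrak{sl}_2$. Thus $\Theta_1 = 0$, which is absurd. Hence the differential of $\im{\bf x}$ is not zero, and an isolated zero has index $0$ or $\pm 1$.

Finally, integrating \eqref{lame} along straight closed geodesics gives, for $l = 1, 2$,
\begin{equation} \label{e:large}
x_l(B) = 2\cosh(\omega_l\sqrt B) + O\big(|B|^{-1/2}e^{|\re(\omega_l\sqrt B)|}\big)
\end{equation}
as $B \to \infty$, locally uniformly in $(\nu, \tau)$. So the unitary values form a compact real analytic set. Those with $I(B) > 0$ are isolated, and the others are finite in number by Lemma \ref{l:index}. The set is therefore countable, and hence finite.
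\end{proof}

\begin{lemma} \label{l:total}
The sum $\iota$ of the indices is $d$ for $d - 1 < \nu < \nu_0$, and $-d$ for $\nu_0 < \nu < d$.
\end{lemma}

\begin{proof}
By \eqref{e:large} and homotopy invariance, $\iota$ is independent of $\tau$ and is constant on each of the two intervals. Take $\tau$ rectangular and $\nu = \nu_0 + \epsilon$ with $\epsilon$ small. As $\epsilon \to 0$, $S_\nu$ shrinks to ${\bf x} = 0$. This point is the character of an irreducible representation, and it is the only character with commutator $-1$. So the unitary values can accumulate only at the $d$ simple roots of $P$. Let $B_0$ be one of them. We show that exactly one unitary $B$ lies near $B_0$, and that $I(B)$ has the sign of $-\epsilon$.

Put ${\bf a} = \p_B{\bf x}$ and ${\bf c} = \p_\nu{\bf x}$ at $(\nu_0, B_0)$. Near an irreducible representation the traces are coordinates on the space of conjugacy classes. So ${\bf a} = 0$ would make the local monodromy equal to $-1 + O((B - B_0)^2)$ at $\nu = \nu_0$, contrary to $P'(B_0) \ne 0$. The quadratic terms of \eqref{e:cubic} give ${\bf a}\cdot{\bf a} = {\bf a}\cdot{\bf c} = 0$ and ${\bf c}\cdot{\bf c} = 4\pi^2$. Hence, in suitable real orthonormal coordinates $(y_1, y_2, y_3)$,
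$$
{\bf a} = (a, ia, 0), \qquad {\bf c} = (c, ic, \pm 2\pi), \qquad a \ne 0.
$$
By the implicit function theorem, the equations $\im y_1 = \im y_2 = 0$ have a unique solution $B$ near $B_0$. At this solution $y_1, y_2 = O(\epsilon^2)$ and $y_3/\epsilon \to \pm 2\pi$. By \eqref{e:cubic}, $y_3/\epsilon$ is a root of a real polynomial which tends to $X^2 - 4\pi^2$. So $y_3$ is real too, and $B$ is unitary.

The limit representation is irreducible, so the invariant Hermitian forms of determinant $1$ stay bounded as $\epsilon \to 0$. Thus $\psi_B$ is bounded outside a fixed small disc $|z| < r_0$. By the maximum principle, $F_B$ and $G_B$ are bounded inside it. Since $(2\nu + 1)F_B(0)G_B(0) = 1$, the value $F_B(0)$ stays away from zero. Let $R$ be the coefficient of $z^{2d - 2}$ in $F_B(z^2)^2/F_B(0)^2$. Termwise integration gives
$$
I(B) = -\frac{\pi\, r_0^{-4\epsilon}}{2\epsilon}\, |F_B(0)|^4\, |R|^2 + O(1).
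$$

The recursion shows that $R$ is continuous at $(\nu_0, B_0)$. Its value there is the residue of $w^2\, dz$ for a solution $w = z^{-\nu_0}(1 + \cdots)$. If it vanished, then $\theta$ would have no residue at $0$, and the $B$-derivative of the local monodromy would vanish. This again contradicts $P'(B_0) \ne 0$. So $I(B)$ has the sign of $-\epsilon$, and Lemma \ref{l:sign} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:square}]
Let $U_+$ and $U_-$ be the numbers of unitary $B$ with $I(B) > 0$ and with $I(B) \le 0$. Lemma \ref{l:sign} gives $\iota \ge U_+ - U_-$. By Lemma \ref{l:index},
$$
U_+ + U_- \le \iota + 2U_- \le \iota + m(m + 1).
$$
By Lemma \ref{l:total}, $(\iota, m) = (d, d - 1)$ if $\nu < \nu_0$, and $(\iota, m) = (-d, d)$ if $\nu > \nu_0$. In both cases the right side is $d^2$.
\end{proof}

\begin{example} \label{ex:hex}
Let $\tau = e^{\pi i/3}$ and $\nu \in (1, 2) \setminus \{\tfrac32\}$, so that $\iota = \pm 2$. The rotation of order three of $E$ acts on $\mathcal M_\nu$, preserving $\varpi$ and the real structure. So $B \mapsto e^{2\pi i/3}B$ permutes the unitary values and preserves their indices. Since $3 \nmid \iota$, the value $B = 0$ is unitary. Its index is not $\pm 2$, so there is also an orbit of length three. By Theorem \ref{t:square} there are exactly four solutions. For $\nu$ slightly larger than $1$, four solutions were found in \cite{LW3}.
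\end{example}

\end{document}
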